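\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\N{\mathbb N}
\def\PP{\mathsf P}
\def\NP{\mathsf{NP}}
\def\coNP{\mathsf{CoNP}}
\def\FP{\mathsf{FP}}
\def\E{\mathsf E}
\def\NE{\mathsf{NE}}
\def\tfnp{\mathsf{TFNP}}
\def\taut{\mathsf{TAUT}}
\def\sat{\mathsf{SAT}}
\def\con{\mathsf{CON}}
\def\conN{\mathsf{CON^N}}
\def\dnp{\mathsf{DisjNP}}
\def\dconp{\mathsf{DisjCoNP}}
\def\cell{\mathrm{cell}}
\def\ans{\mathrm{ans}}
\def\flag{\mathrm{flag}}
\def\reg{\mathrm{reg}}
\def\Can{\mathrm{Can}}
\def\Fix{\mathrm{Fix}}
\def\Solve{\mathrm{Solve}}
\def\Trust{\mathrm{Trust}}
\def\Honest{\mathrm{Honest}}
\def\AtMost{\mathrm{AtMost}}
\def\AtLeast{\mathrm{AtLeast}}

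\title{Conjectures about incompleteness in the finite domain\\ at all levels of the polynomial hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khaniki showed that two questions are independent in relativized worlds: whether $\taut$ has a p-optimal proof system, and whether $\tfnp$ has a complete problem. We ask both questions at every level $k$ of the polynomial hierarchy, that is, relative to a $\Sigma^p_k$-complete set, and determine exactly which patterns of answers occur in relativized worlds.
\begin{enumerate}
\item A complete problem for $\tfnp$ at level $k$ gives a p-optimal proof system for $\taut$ at level $k+1$.
\item This is the only restriction. Every pattern obeying it holds relative to an oracle that makes the polynomial hierarchy infinite. The properties of both of Khaniki's oracles are obtained as special cases.
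\item In particular, relative to some oracle $\tfnp=\FP$ holds at every level, the hierarchy is infinite, and there is no complete disjoint $\NP$ pair. This answers a question of Buhrman, Fortnow, Kouck\'y, Rogers and Vereshchagin.
\end{enumerate}
\end{abstract}

\section{Introduction}

Pudl\'ak \cite{pu17} arranged several conjectures of proof complexity into two branches. The first contains the conjecture that $\taut$ has no p-optimal proof system, and the second the conjecture that $\tfnp$ has no complete problem. Khaniki \cite{kh22} separated the branches by two oracles. Relative to his oracle $\mathcal V$ we have $\E=\NE$, and hence a p-optimal proof system, but no complete disjoint $\coNP$ pair. Relative to his oracle $\mathcal W$ we have $\tfnp=\FP$, but no optimal proof system.

Many further separations have followed \cite{do20,dg20,eeg22,deg24,egp26}. Some properties have also been combined with an infinite polynomial hierarchy: the absence of optimal proof systems in $\mathsf{PSPACE}\setminus\NP$ \cite{eg25}, the absence of complete disjoint $\NP$ pairs \cite{eg26b}, and the existence of p-optimal proof systems throughout $\mathsf{PSPACE}$ \cite{eg26a}. For search problems the closest result is that of Buhrman, Fortnow, Kouck\'y, Rogers and Vereshchagin \cite{bfkrv10}, on which $\mathcal W$ is based. Relative to their oracle $\tfnp=\FP$ and the hierarchy is infinite, but $\tfnp^{\NP}\neq\FP^{\NP}$. They asked whether total search can be easy at all levels of an infinite hierarchy.

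We consider the two branches at all levels simultaneously. In Section 3 we show that they are then no longer independent: the first branch at one level implies conjectures of the second branch one level lower. In Section 4 we prove our main result, Theorem \ref{main}, which realizes every pattern that this relation leaves possible. The resulting classification is Corollary \ref{class}.

Several ingredients come from earlier work. The scheme of either breaking a promise or coding its consequences into the oracle is used in \cite{dg20,do20}. The diagonalizations against pairs adapt those of \cite{gssz04,kh22}. The idea of solving a total search problem by discovering hidden random strings one at a time is from \cite{bfkrv10}. As in \cite{yao85,ha86}, we pass between levels by a switching lemma. What is new is an encoding that hides the solutions of one level from the level below without creating hard total search problems there, together with a switching lemma for this encoding.

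\section{Preliminaries}

\subsection{The conjectures}

A $\tfnp$ problem is a polynomial time relation in which every instance has a solution of polynomial length. One problem reduces to another if it can be solved in polynomial time with an oracle returning arbitrary solutions of the other. We write $\tfnp=\FP$ if every such problem can be solved in polynomial time.

A proof system for a set is a polynomial time function onto it. It is optimal if the proofs of every other system have translations into it of polynomial length, and p-optimal if the translations can be computed in polynomial time. A disjoint pair $(W_0,W_1)$ reduces to $(A_0,A_1)$ if some $f\in\FP$ maps $W_b$ into $A_b$ for both $b$.

We use the notation of \cite{kh22}. The conjectures $\conN$ and $\con$ say that $\taut$ has no optimal, respectively no p-optimal, proof system. The conjecture $\sat_c$ says that $\sat$ has no p-optimal proof system. The conjectures $\tfnp_c$, $\dnp_c$ and $\dconp_c$ deny the existence of a complete $\tfnp$ problem, disjoint $\NP$ pair and disjoint $\coNP$ pair. The following implications hold relative to every oracle; see \cite{pu17,bkm09,kp89}.
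\begin{equation}\label{known}
\begin{gathered}
\dnp_c\Rightarrow\conN\Rightarrow\con\Rightarrow\E\neq\NE,\\
\dconp_c\Rightarrow\tfnp_c\Rightarrow\sat_c\Rightarrow\tfnp\neq\FP .
\end{gathered}
\end{equation}

\subsection{Levels}

For an oracle $O$ put $O^{(0)}=O$ and
\[
O^{(k+1)}=\{\langle F,x,1^t\rangle:\text{the nondeterministic machine $F$ with oracle $O^{(k)}$ accepts $x$ within $t$ steps}\}.
\]
For $k\ge1$ the set $O^{(k)}$ is complete for $\Sigma^{p,O}_k$. A statement holds \emph{at level $k$} if it holds relative to $O^{(k)}$. Thus verifiers, reductions and translations all have this oracle, and formulas have gates for it.

A \emph{$k$-fact} is a word $z$, regarded as true if $z\in O^{(k+1)}$ and false otherwise. Tuples are coded in linear length. Hence, for $j<k$, both the truth and the falsity of a $j$-fact $z$ are expressed by $k$-facts of length linear in $|z|$.

\section{Relations between adjacent levels}

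\begin{theorem}\label{rel}
The following hold for every oracle $O$ and every $k$.
\begin{enumerate}
\item $\con$ at level $k+1$ implies $\tfnp_c$ at level $k$.
\item $\dnp_c$ at level $k+1$ implies $\dconp_c$ at level $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=O^{(k)}$ and $A'=O^{(k+1)}$. Quantifiers range over words of suitable polynomial lengths.

(1) Suppose that $P$ is complete for $\tfnp^A$. Choose $\rho\in\PP^A$ such that $\theta\in\taut^{A'}$ iff $\forall y\exists w\,\rho(\theta,y,w)$. Define a proof of $\theta$ to be a tuple $(\theta,F,v,1^t)$, where $F$ is a deterministic machine with oracle $A$ that may also ask for solutions of $P$, subject to this condition: for every $y$, every run of $F(v,y)$ that receives correct solutions outputs within $t$ steps some $w$ with $\rho(\theta,y,w)$. The condition is in $\coNP^A\subseteq\PP^{A'}$. Since $P$ is total, only tautologies have proofs.

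Let $f\in\FP^{A'}$ be any proof system for $\taut^{A'}$. A transcript of $f$ is a computation with claimed oracle answers, together with witnesses for the positive answers. Transcripts are recognizable in $\PP^A$. Consider the following problem. Given $y$ and a transcript $v$ with output $\theta$, find either $w$ with $\rho(\theta,y,w)$ or a witness refuting a negative answer in $v$. It is total because $f$ is sound, so some $F$ reduces it to $P$. From an $f$-proof of $\theta$ we can compute in $\FP^{A'}$ a transcript $v$ all of whose answers are correct. Then $(\theta,F,v,1^t)$ is a proof for a suitable polynomial $t$. So our system is p-optimal.

(2) Suppose that $(U_0,U_1)$ is a complete disjoint $\coNP^A$ pair. Let $V_b$ be the set of circuits $C(y_0,y_1)$ with $A$-gates such that $\exists y_b\forall y_{1-b}\ C(y_0,y_1)\in U_b$. The sets $V_0,V_1$ are disjoint and belong to $\Sigma_2^{p,A}=\NP^{A'}$.

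Let $W_b=\{x:\exists y\,(x,y)\in D_b\}$, with $D_b\in\coNP^A$, form another disjoint pair. The two sets $\{(x,y_0,y_1):(x,y_b)\in D_b\}$ are disjoint, so some $f$ reduces them to $(U_0,U_1)$. Mapping $x$ to a circuit for $f(x,\cdot,\cdot)$ reduces $(W_0,W_1)$ to $(V_0,V_1)$.
\end{proof}

\section{Relativized worlds}

\begin{theorem}\label{main}
Let $S,T\subseteq\N$ be such that $k+1\in T$ whenever $k\in S$. There is an oracle $O$ with the following properties at every level $k$.
\begin{enumerate}
\item If $k\in S$, then $\tfnp=\FP$. If $k\notin S$, then $\dconp_c$ holds.
\item If $k\in T$, then $\taut$ has a p-optimal proof system. If $k\notin T$, then $\dnp_c$ holds.
\item $\NP\ne\coNP$. Thus the polynomial hierarchy is infinite relative to $O$.
\end{enumerate}
If $0\in T$, we can also have $\E^O=\NE^O$.
\end{theorem}

The oracle will have layers, and layer $j$ will be readable in polynomial time at level $j$. Solutions of level $j$ problems are stored in layer $j$. To diagonalize at level $k$, we encode layer $k$ into the lower layers in such a way that every true $k$-fact is witnessed by polynomially many entries of layer $k$. The assertion about $\E$ and $\NE$ is proved separately in Section \ref{sec:tally}.

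\subsection{Layers and requirements}

A \emph{table of size $m$} is a function $\{0,1\}^m\to\{0,1\}^m$. Its arguments are \emph{addresses}, and the value $0^m$ is \emph{blank}. Put $\ell_r=16^{2^r}$. The oracle is a sequence of \emph{slices} $O_0,O_1,\dots$, where $O_r$ is a table of size $\ell_r$. As a set, it consists of the pairs $\langle w,i\rangle$ such that bit $i$ of the value at $w$ is $1$. A fact $z$ is \emph{below slice $r$} if $|z|<\ell_r$. Its truth then depends only on earlier slices.

In a table of size $m$ we reserve four disjoint kinds of addresses, using a fixed polynomial time coding:
\begin{itemize}
\item $\cell(q,p,\kappa)$ with $|q|=\sqrt m$, \emph{position} $1\le p<2^{m/2}$ and \emph{key} $\kappa\in\{0,1\}^{2\sqrt m}$, if $m>16$;
\item $\ans(e,x)$, whenever its code fits;
\item $\flag(z)$ with $|z|+3\le m$;
\item $\reg(e,x,b,u)$ with $|x|=|u|=m/4$ and $b\in\{0,1\}$, whenever the code of $e$ fits.
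\end{itemize}
The addresses $\reg(e,x,b,\cdot)$ form the \emph{region} $(e,x,b)$, which is \emph{empty} if all of them are blank. A nonblank flag is \emph{raised}. The \emph{label} of a nonblank cell is the last $\sqrt m$ bits of its value. To give a cell the label $y$ is to write $10\cdots0y$ in it.

For a table $A$ of size $m$, define the table $\partial A$ of size $\sqrt m$ as follows. Its value at $q$ is the label of the nonblank $\cell(q,p,\kappa)$ with lexicographically greatest $(p,\kappa)$, or blank if there is no such cell. \emph{Layer $j$} of slice $r\ge j$ is $\partial^jO_r$. By binary search and induction on $j$, its entries are computable in $\FP^{O^{(j)}}$.

We number the following \emph{candidates}, given by polynomially clocked machines, by distinct indices $e\ge1$. Each has a level $j$ and a promise.
\begin{itemize}
\item Search problems of level $j\in S$, promised to be total. The solutions of $x$ have a fixed polynomial length. The verifier is deterministic with oracle $O$ if $j=0$, and co-nondeterministic with oracle $O^{(j-1)}$ if $j>0$.
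\item Transducers with oracle $O^{(j)}$, $j\in T$, promised to output only level $j$ tautologies.
\item Pairs of $\NP$ machines with oracle $O^{(j)}$, $j\notin T$, promised to be disjoint.
\item Pairs of $\coNP$ machines with oracle $O^{(j)}$, $j\notin S$, promised to be disjoint.
\end{itemize}
Every $\tfnp$ problem at level $j>0$ reduces to a search problem of the above form: add to a solution the computation of its verifier and witnesses for the positive oracle answers.

For a search problem $e$ of level $j$, ``$y$ solves $x$'' is a $j$-fact. If $j>0$, then ``$y$ does not solve $x$'' is a $(j-1)$-fact. Let a polynomial $p_e(|x|)$ bound the lengths of these facts, of $y$, and of the code of $\ans(e,x)$. The \emph{answer address} of $x$ is $\ans(e,x)$ in layer $j$ of the first slice $r$ with $\ell_{r-j}>p_e(|x|)$. A value stored there is read as a proposed solution by taking a prefix.

The \emph{flag of} a $j$-fact $z$ is $\flag(z)$ in layer $j$ of the first slice where it fits. For a transducer $e$ of level $j$, let $z_{e,m}$ be the $j$-fact saying that $e$ maps some input of length at most $m$ to a non-tautology. We take $m\le|z_{e,m}|\le\mathrm{poly}(m)$.

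There are five kinds of \emph{requirements}. Each concerns the layer given by its level and is in force from some slice on.
\begin{itemize}
\item $\Solve(e)$: the answer address of an instance holds a solution, if one exists.
\item $\Trust(e)$: the flag of $z_{e,m}$ is raised, if $z_{e,m}$ is false.
\item $\AtMost(e)$: for every $x$, at most one of the regions $(e,x,0)$, $(e,x,1)$ is nonempty.
\item $\AtLeast(e)$: for every $x$, at least one of these regions is nonempty.
\item $\Honest(j)$: every $j$-fact whose flag is raised is false.
\end{itemize}
Fix a finite set $\Lambda$ of requirements. Answer addresses governed by a $\Solve$ requirement are \emph{active}, and flags governed by a $\Trust$ requirement are \emph{trusted}. The \emph{standard} value of an address is $1\cdots1$ for trusted flags and for addresses in regions governed by an $\AtLeast$ requirement. It is blank for all other addresses. A layer of a slice is \emph{regular} if its flags and regions are standard and its active answer addresses hold solutions.

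For a finite sequence $\tau$ of slices, we define \emph{canonical} layers $\Can_j(\tau)$ for the next slice by downward induction on $j$. An active answer address holds the least solution relative to $\tau$, if there is one. Trusted flags of false facts are raised, and regions are standard. The address $\cell(q,1,0\cdots0)$ has label $\Can_{j+1}(\tau)(q)$. Everything else is blank. If layer $j$ of the next slice is $\Can_j(\tau)$, that slice meets all requirements of level at least $j$. In particular, every finite sequence meeting $\Lambda$ extends to an oracle meeting $\Lambda$.

\subsection{The construction}

A \emph{condition} is a pair $(\sigma,\Lambda)$, where $\sigma$ is a finite sequence of slices meeting $\Lambda$. A finite or infinite extension of $\sigma$ is \emph{valid} if it meets $\Lambda$. Starting with the empty condition, we carry out the following countably many tasks one after another.
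\begin{itemize}
\item For each $j\in T$, add $\Honest(j)$.
\item For each candidate $e$, ask whether its promise fails relative to some valid oracle. If so, extend $\sigma$ to an initial segment of that oracle which exhibits the failure. If not, add $\Solve(e)$ for a search problem, $\Trust(e)$ for a transducer, $\AtMost(e)$ for an $\NP$ pair, and $\AtLeast(e)$ for a $\coNP$ pair.
\item Apply each instance of Lemma \ref{diag} below. Instances concerning a candidate $e$ come after the task for $e$.
\end{itemize}
Before adding a requirement we lengthen $\sigma$ so that the layer and regions it mentions exist. It is in force in all slices after $\sigma$.

If the requirement of $e$ was added to $(\sigma_e,\Lambda_e)$, then
\begin{equation}\label{promise}
\text{$e$ keeps its promise relative to every oracle that extends $\sigma_e$ and meets $\Lambda_e$.}
\end{equation}
This has the following consequence for every condition reached.
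\begin{itemize}
\item[(V)] Suppose that the slices before $r$ are valid. Then the instances of the active answer addresses in slice $r$ have solutions, and the facts of its trusted flags are false. Hence, if layer $j$ of slice $r$ is regular, it meets the requirements of level $j$.
\end{itemize}

For a pair $e$ of level $k$, consider the words $x$ of length $\ell_{r-k}/4$, where $r$ is a slice in which the requirement of $e$ is in force. Put $x$ into $W^e_b$ if the region $(e,x,b)$ in layer $k$ of slice $r$ is nonempty, and into $\overline W^e_b$ otherwise. At level $k$ these sets are in $\NP$ and $\coNP$, respectively. The requirement $\AtMost(e)$ makes $(W^e_0,W^e_1)$ disjoint, and $\AtLeast(e)$ makes $(\overline W^e_0,\overline W^e_1)$ disjoint. For each $k$ we define $\overline W^0_0$ in the same way, using the unconstrained index $e=0$ and all slices $r\ge k$.

\begin{lemma}\label{diag}
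Let $(\sigma,\Lambda)$ be a condition reached in the construction, and let $f$ be a clocked machine with oracle $O^{(k)}$. In each of the following cases, some valid finite extension of $\sigma$ guarantees the stated conclusion.
\begin{enumerate}
\item If $e=(A_0,A_1)$ has level $k$ and $\AtMost(e)\in\Lambda$: $f$ does not reduce $(W^e_0,W^e_1)$ to $(A_0,A_1)$.
\item If $e=(A_0,A_1)$ has level $k$ and $\AtLeast(e)\in\Lambda$: $f$ does not reduce $(\overline W^e_0,\overline W^e_1)$ to $(A_0,A_1)$.
\item If $f$ is nondeterministic: the language of $f$ is not $\overline W^0_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of items 1--3 of Theorem \ref{main}, assuming Lemma \ref{diag}]
Let $O$ be the resulting oracle. Every candidate that keeps its promise relative to $O$ has received its requirement. So the lemma gives all the negative assertions. For $k\in S$, a total search problem of level $k$ is solved on almost all instances by reading its answer address.

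Let $k\in T$. Define a level $k$ proof system as follows. On input $(e,\pi,1^m,1^t)$, where $e$ is a transducer of level $k$ and $|\pi|\le m$, check that the flag of $z_{e,m}$ is governed by $\Honest(k)$ and is raised. Then output the value of $e$ on $\pi$. If a check fails or this takes more than $t$ steps, output a fixed tautology. The system is sound by $\Honest(k)$. If $e$ is a proof system for $\taut$, then $\Trust(e)$ shows that $\pi\mapsto(e,\pi,1^{|\pi|+c},1^{p(|\pi|)})$ is a translation, for some constant $c$ and polynomial $p$.
\end{proof}

\subsection{Frames}

We now work towards Lemma \ref{diag}. Fix the condition, the level $k$ and a constant $R$. Extend $\sigma$ validly to a large number $a$ of slices. We will choose the next $R$ slices, which we renumber $1,\dots,R$. Put
\[
n=\ell_{a-k-1},\qquad \ell=\ell_{a+R}.
\]
Layers $0,\dots,k+1$ of these slices have sizes between $n$ and $\sqrt\ell$. ``Polynomial'' means bounded by a polynomial in $n$ that does not depend on $a$; for example, $\ell$ is polynomial. All estimates assume that $a$ is large enough. From now on all facts are below slice $R+1$, that is, shorter than $\ell$.

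A \emph{$j$-configuration} is a sequence $X=(X_1,\dots,X_R)$ of tables having the sizes of layer $j$. A \emph{term} is a partial configuration, and $X$ satisfies it if $X$ extends it. A DNF of width $D$ is a set of terms, each assigning at most $D$ addresses. Put $H_q=2^{|q|^2/4}$, and call $p-H_q$ the \emph{excess} of $\cell(q,p,\kappa)$. A table is \emph{normal} if its flags are standard and its cells of positive excess are blank.

\begin{definition}
A \emph{$j$-frame of width $D$} consists of a random variable $\omega=(\omega_1,\dots,\omega_R)$ and the following objects depending on it.
\begin{itemize}
\item A map $\Pi$ from $j$-configurations to extensions of $\sigma$ by $R$ slices. Slice $r$ of $\Pi X$ depends only on $X_{\le r}$ and $\omega_{\le r}$.
\item A DNF $\varphi_z$ of width $D$ for every $j$-fact $z$. If $z$ is below slice $r$, then $\varphi_z$ mentions only slices before $r$ and depends only on $\omega_{<r}$.
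\end{itemize}
Let $1\le r\le R+1$. A configuration $X$ is \emph{admissible below $r$} if its slices before $r$ are normal and, in case $j-1\in S$, their active answer addresses hold solutions relative to $\Pi X$. It is \emph{faithful below $r$} if
\begin{itemize}
\item in the new slices before $r$, layer $j$ of $\Pi X$ equals $X$ and layers $0,\dots,j-1$ are regular; and
\item a $j$-fact $z$ below slice $r$ is true for $\Pi X$ iff $X$ satisfies $\varphi_z$.
\end{itemize}
A random configuration $X$ is \emph{adapted} if each $X_r$ is a function of $\omega_{<r}$.
\end{definition}

\begin{proposition}\label{frame}
For every $j\le k$ and every polynomial $N$ there is a $j$-frame of polynomial width in which each adapted $X$ has the following property with probability at least $1-2^{-N}$:
\begin{itemize}
\item[\rm(F)] for every $r$, if $X$ is admissible below $r$, then $X$ is faithful below $r$.
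\end{itemize}
\end{proposition}

For $j=0$, let $\Pi X$ be $\sigma$ followed by $X$, and let the terms of $\varphi_z$ record the entries queried on accepting paths. The next two subsections prove the step from $j$ to $j+1$. Given $N$, put
\[
M=N+\ell+2,
\]
and take a $j$-frame $(\omega,\Pi,\varphi)$ of polynomial width $D$ whose error probability is at most
\begin{equation}\label{err}
2^{-N-2}/(RM2^{\ell M}+1).
\end{equation}
Note that $M$ is chosen before $D$.

\subsection{Encoding one layer}

We call the addresses of a $(j+1)$-configuration \emph{tracks}. For a track $q$ put $B=2^{|q|}$ and $L=B^2$; these letters always refer to the track at hand. Its possible values are identified with $0,\dots,B-1$. Choose independently and uniformly
\[
\kappa_q(1),\dots,\kappa_q(H_q)\in\{0,1\}^{2|q|},\qquad c_q\in\{1,\dots,B^2\}.
\]
The $r$th random variable of the new frame consists of $\omega_r$ and these choices for the tracks of slice $r$.

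The \emph{order} of a position $p$ is the greatest $o\le R+1$ with $L^o\mid p$. Define
\[
\lambda_q(p)=(p/L^o)\bmod B,
\]
with two exceptions. If $q$ is a flag, $\lambda_q(p)$ is its standard value. If $q$ is a cell of excess greater than $R+1-o$, then $\lambda_q(p)$ is blank.

For $1\le r\le R+1$, an \emph{$r$-vector} $h$ assigns to every track $q$ in the slices before $r$ a positive multiple $h_q\le H_q$ of $L^r$. Note that $L^{R+1}$ divides $H_q$. A $(j+1)$-configuration $Y$ determines the $(R+1)$-vector
\[
h(Y)_q=L^{R+1}\bigl(Bc_q+Y(q)\bigr).
\]
In the normal slices of $Y$ we have $\lambda_q(h(Y)_q)=Y(q)$.

For an $r$-vector $h$ we define a $j$-configuration $X[h]$, blank from slice $r$ on. Each earlier entry is computed by a procedure. Procedures know $\omega$ and have unlimited time, but they access $h$ and the keys only by two operations.
\begin{itemize}
\item \emph{Reading} track $q$ up to $p$ returns $\kappa_q(1),\dots,\kappa_q(p)$ if $p\le h_q$. Otherwise the procedure \emph{fails}.
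\item The \emph{test} $(q,p,w)$ is positive iff $p\le h_q$ and $\kappa_q(p)=w$.
\end{itemize}
A failed procedure leaves its entry blank. The procedure for $\cell(q,p,w)$ makes the test $(q,p,w)$. It gives the cell the label $\lambda_q(p)$ if the test is positive, and leaves it blank otherwise. Thus
\[
\partial X[h](q)=\lambda_q(h_q).
\]
Active answer addresses are filled by the \emph{solver} below, and all other addresses get their standard values. A term is \emph{confirmed by $h$} if the procedures for its addresses return the required values without failing. We say that $h$ is \emph{correct below $r'$} if $\lambda_q(h_q)$ is a solution relative to $\Pi X[h]$ for every track $q$ before slice $r'$ that is an active answer address of layer $j+1$.

The solver is needed only if $j\in S$. For an address in slice $r$, it uses only tracks before slice $r$. We define it by recursion on $r$, together with the approximations to $h$ that it tries.

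\paragraph{Guesses.}
Let $1\le r\le R$ and $1\le i\le M$. Let $s$ assign an \emph{anchor} $1\le s_q\le H_q$ to each track before slice $r$, with at most $M$ anchors different from $1$. We define the $r$-vector $g=G(r,i,s)$ slice by slice.

Let $\tau$ be the part of $\Pi X[g]$ before the current slice; it is already determined. The \emph{target} is the table $\Can_{j+1}(\tau)$ with its cells replaced as follows: every $\cell(q',p,\kappa)$ of excess $R+1-r$ has label $\Can_{j+2}(\tau)(q')$, and all other cells are blank. If $y$ is the target value of the track $q$, put
\[
\bar s_q=L^{r+1}\Bigl\lceil\frac{s_q}{L^{r+1}}\Bigr\rceil,\qquad
g_q=\min\Bigl\{\bar s_q,\ L^r\Bigl(B\Bigl\lceil\frac{s_q}{BL^r}\Bigr\rceil+Bi+y\Bigr)\Bigr\}.
\]
Call $q$ \emph{stuck} if $g_q=\bar s_q$. Since $y<B$ and $M+2\le B$, we have:
\begin{itemize}
\item[(G1)] $s\le g\le\bar s$, and $G(r,i,s)\le G(r,i',s')$ whenever $i<i'$ and $s\le s'$.
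\item[(G2)] If $s_q\equiv1\pmod{L^{r+1}}$, then $q$ is not stuck. So at most $M$ tracks are stuck.
\item[(G3)] If $q$ is stuck, then $g_q$ has order greater than $r$. Otherwise $g_q$ has order $r$, and $\lambda_q(g_q)$ is the target value unless $q$ is a flag.
\end{itemize}

\paragraph{The solver.}
For the address $\ans(e,x)$ in slice $r$, start with all anchors equal to $1$ and perform the following rounds $i=1,\dots,M$.
\begin{enumerate}
\item Compute $g=G(r,i,s)$, reading each track $q$ exactly up to $g_q$. The keys read determine $X[g]$ and the runs of all procedures under $g$.
\item If $g$ is not correct below $r$, take the first offending track $q$ in the earliest possible slice, and let $z$ be the $j$-fact that $\lambda_q(g_q)$ does not solve the instance belonging to $q$. Otherwise take the least solution $y$ of $x$ relative to $\Pi X[g]$, and let $z$ be the $j$-fact that $y$ solves $x$.
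\item Take the first term of $\varphi_z$ confirmed by $g$. List the negative tests made under $g$ by the procedures for its addresses, and perform these tests under $h$.
\item If some listed test is now positive, take the first one, $(q',p,w)$, and set $s_{q'}=p$. This is a \emph{discovery}. If none is positive, then in the first case of step 2 set $s_q=g_q+1$, which we call a \emph{pass}, and in the second case return $y$.
\end{enumerate}
The solver also fails if a required solution or term does not exist, if an anchor exceeds $H_q$, or if the rounds run out.

By induction on the slice, every procedure makes at most $t=(MD)^R$ tests. It reads at most $M$ tracks beyond position $L^{R+1}$, because a track with anchor $1$ is never read that far. Anchors never decrease, so by (G1) the guesses increase from round to round.

\begin{lemma}\label{few}
With probability at least $1-2^{-N-2}$, no run of the solver, for any address and under any vector, makes $M/2$ or more discoveries.
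\end{lemma}

\begin{proof}
Fix $\omega$ and the address. A \emph{script} in $\{0,\dots,t\}^M$ says for each round which listed test is the first positive one, or that none is. Given a script, we can simulate the solver from the keys alone. When the script announces a discovery, the test $(q,p,w)$ is determined by the keys read so far. It was negative under $g$, so it can be positive only if $p>g_q$ and $w=\kappa_q(p)$. As the guesses increase, this key has not been read. Earlier discoveries concern keys that have been read by now. Hence the conditional probability is at most $2^{-2n}$.

Summing over addresses and scripts gives at most
$2^\ell(t+1)^M2^{-nM}\le2^{\ell-M}=2^{-N-2}$.
\end{proof}

The next lemma shows that the promises can be applied to guesses. It uses the hypothesis on $S$ and $T$.

\begin{lemma}\label{guess}
Let $j\in S$, $g=G(r,i,s)$ and $r'\le r$. Suppose that $g$ is correct below $r'$, and that $X[g]$ is regular and faithful below $r'$. Then the slices of $\Pi X[g]$ before $r'$ are valid.
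\end{lemma}

\begin{proof}
We use induction on the slice. The requirements of levels at most $j$ hold by (V). Layer $j+1$ is the table $q\mapsto\lambda_q(g_q)$. Its flags are standard, so (V) gives the $\Honest$ and $\Trust$ requirements. Correctness gives the $\Solve$ requirements. Every region has more than $M$ addresses, so (G2) and (G3) give the $\AtLeast$ requirements. There is no $\AtMost$ requirement of this level, since $j+1\in T$.

Now consider the cells of layer $j+1$. By (G3) and the definition of $\lambda$, a stuck cell of excess greater than $R-r$ is blank. Cells that are not stuck have their target values. For every $q'$, some $\cell(q',p,\kappa)$ of excess $R+1-r$ is not stuck, as there are more than $M$ keys. So layer $j+2$ is canonical, and all remaining requirements hold.
\end{proof}

Fix a configuration $Y$ that is adapted for the new frame. Let $\mathcal H$ consist of $h(Y)$ and, if $j\in S$, all the guesses. There are at most $RM2^{\ell M}$ triples $(r,i,s)$. Once the keys and the numbers $c_q$ are fixed, $X[h(Y)]$ and each $X[G(r,i,s)]$ are adapted for the old frame, because the targets and solvers of a slice use only the earlier components of $\omega$. By \eqref{err} and Lemma \ref{few}, the following event has probability at least $1-2^{-N-1}$:
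\begin{equation}\label{event}
\text{every $X[h]$ with $h\in\mathcal H$ satisfies (F), and every run makes fewer than $M/2$ discoveries.}
\end{equation}

\begin{lemma}\label{works}
Assume \eqref{event}. Let $h\in\mathcal H$ be an $r_0$-vector and let $r\le r_0$. If $j\in S$, assume that $h$ is correct below $r$. Then no procedure before slice $r$ fails under $h$, and $X[h]$ is regular and faithful below $r$.
\end{lemma}

\begin{proof}
The slices of $X[h]$ before $r_0$ are normal and have standard regions. By (F) it is enough to show that the solvers return solutions. So assume $j\in S$ and use induction on $r$, simultaneously for all $h\in\mathcal H$. The case $r=1$ is immediate.

For the step to $r+1\le r_0$, consider a solver in slice $r$. By induction $X[h]$ is faithful below $r$. We show that $s\le h$ in every round. Given this inequality, $g\le\bar s\le h$, since each $h_q$ is a multiple of $L^{r+1}$. So the reads succeed.

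Let $r'\le r$ be greatest such that $g$ is correct below $r'$. By induction, no procedure before slice $r'$ fails under $g$, and $X[g]$ is regular and faithful below $r'$. By Lemma \ref{guess}, the slices of $\Pi X[g]$ before $r'$ are valid. If $r'=r$, then (V) provides the solution $y$ in step 2. If $r'<r$, the offending track $q$ lies in slice $r'$. By (V) its target value is a solution, so $q$ is stuck by (G3). In either case $z$ is below slice $r'$ and true for $\Pi X[g]$. Therefore the term in step 3 exists.

A discovery preserves $s\le h$. Suppose that there is none in this round. The procedures for the term then run identically under $g$ and $h$: successful reads and positive tests persist because $g\le h$, and the negative tests have been checked. So $z$ is true for $\Pi X[h]$. If the solver returns $y$, it is therefore a solution. If the solver passes, then $\lambda_q(g_q)$ is not a solution relative to $\Pi X[h]$, whereas $\lambda_q(h_q)$ is. Hence $g_q<h_q$, and $s\le h$ is again preserved.

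A pass occurs only on a stuck track, and afterwards its anchor is $1$ modulo $L^{r+1}$, as it was initially. By (G2), each pass on a track requires a new discovery on that track. So $M$ rounds without an output would contain at least $M/2$ discoveries, contrary to \eqref{event}.
\end{proof}

\subsection{A switching lemma}

Fix $\omega$ and the keys at positions up to $L^{R+1}$. Probabilities in this subsection refer to the remaining keys and the numbers $c_q$.

A \emph{pattern of width $\Delta$} involves at most $\Delta$ tracks. On each involved track $q$ it prescribes all keys up to some position $l_q\ge L^{R+1}$, and it forbids at most $\Delta$ pairs $(p,w)$ with $p>l_q$. It \emph{holds on $q$} for $h$ if the prescribed keys are right, $l_q\le h_q$, and no forbidden pair has $p\le h_q$ and $\kappa_q(p)=w$. It holds on every track that it does not involve. For a family $\Phi$ of patterns, put $\Phi(Y)=1$ if some member holds on all tracks for $h(Y)$, and $\Phi(Y)=0$ otherwise.

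\begin{lemma}\label{switch}
For all polynomials $\Delta$ and $\nu$ there is a polynomial $C$ with the following property. Let $\Phi$ be a fixed family of patterns of width $\Delta$, and let $Y$ be adapted. With probability at least $1-2^{-\nu}$ there is a set $Z$ of at most $C$ tracks such that $\Phi(Y')=\Phi(Y)$ for every $Y'$ agreeing with $Y$ on $Z$.
\end{lemma}

\begin{proof}
When $\Phi(Y)=1$, take the tracks of a pattern that holds. We have to treat the outcomes with $\Phi(Y)=0$.

\emph{One slice.} First suppose that $\Phi$ involves a single slice, which has $B$ tracks, and that $Y$ is constant. Put $h=h(Y)$ and $h_q^+=L^{R+1}(Bc_q+B-1)$. Then $h(Y')\le h^+$ for all $Y'$.

We will \emph{release} tracks one at a time. On an unreleased track, a pattern is \emph{alive} if it holds there for $h$. On a released track $q$, it is alive if it does not involve $q$, or if its prescribed keys are right and $l_q\le h_q^+$. We maintain the invariant that no pattern is alive on all tracks. It is true initially.

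Start with $Z=\varnothing$ and visit the tracks in a fixed order, skipping those already in $Z$. At $q$, consider the patterns that involve $q$, prescribe the right keys on $q$, and are alive on all other tracks. Select one with least $l_q$, breaking ties by a fixed order. If there is none, or if $l_q>h_q^+$, release $q$. This preserves the invariant. Otherwise say that $q$ \emph{blocks}, and add all tracks of the selected pattern to $Z$. Released tracks stay released.

At the end, all unreleased tracks are in $Z$. If $Y'$ agrees with $Y$ on $Z$, a pattern holding for $h(Y')$ would be alive everywhere. Hence $\Phi(Y')=0$.

Fix $q_1<\dots<q_\nu$. We bound the probability that these are the first $\nu$ tracks to block. Define $P_1,\dots,P_\nu$ successively. Pretend that the tracks blocking before $q_i$ were $q_1,\dots,q_{i-1}$, with selected patterns $P_1,\dots,P_{i-1}$. This determines the released tracks. Let $P_i$ be the pattern that would be selected at $q_i$ if the patterns involving any of $q_{i+1},\dots,q_\nu$ were discarded. In the event under consideration, $P_i$ exists and is the pattern really selected, since that pattern cannot involve a track that blocks later.

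Expose all tracks other than $q_1,\dots,q_\nu$, and then expose these in order. On reaching $q_i$ we know which undiscarded patterns are alive on the other tracks. Reveal the keys of $q_i$ one by one until they match the prescription of one of these patterns. This determines $P_i$ and its position $l=l_{q_i}$ without revealing $c_{q_i}$ or any later key. If $q_i$ blocks, then $l\le h^+_{q_i}$, and by the invariant $P_i$ does not hold on $q_i$. So either $h_{q_i}<l\le h^+_{q_i}$, which leaves at most one value for $c_{q_i}$, or a forbidden pair names a later key correctly. The conditional probability of this is at most $(\Delta+1)/B^2$.

Thus $\nu$ tracks block with probability at most $B^\nu((\Delta+1)/B^2)^\nu\le2^{-\nu}$. Otherwise $|Z|\le\Delta\nu$.

\emph{Several slices.} Use induction on the last slice $r$ involved in $\Phi$. Condition on the random choices of earlier slices, so that $Y_{\le r}$ is constant. Take the patterns that hold on all earlier tracks, and apply the first part to their restrictions to slice $r$. With error at most $2^{-\nu-1}$ we obtain a restriction $\alpha_0$ of $Y_r$ to at most $\Delta(\nu+1)$ tracks, such that none of these restricted patterns holds for any extension of $\alpha_0$.

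For any partial table $\alpha$ of this size, let $\Phi_\alpha$ consist of the restrictions to earlier slices of those patterns whose part in slice $r$ holds for some extension of $\alpha$. Then $\Phi_{\alpha_0}(Y)=0$. Each $\Phi_\alpha$ depends only on the random choices of slice $r$, and $Y_{<r}$ does not depend on them. There are at most $2^{\ell\Delta(\nu+1)}$ choices of $\alpha$. By induction and a union bound, with error at most $2^{-\nu-1}$ every value $\Phi_\alpha(Y)$ is fixed by a set $Z_\alpha$ of polynomial size. The set $Z=\operatorname{dom}\alpha_0\cup Z_{\alpha_0}$ is as required. Since $R$ is constant, the final bound is polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
To finish the induction step, define $\Pi'Y=\Pi X[h(Y)]$.

Let $z$ be a $j$-fact. Take any choice of the remaining keys and any $(R+1)$-vector that confirms a term of $\varphi_z$. Form a pattern from the runs of the procedures for this term. It involves the tracks that are tested or are read beyond $L^{R+1}$. On such a track it prescribes the keys up to the greatest position read or tested positively, and at least up to $L^{R+1}$. It forbids the negative tests at greater positions. Whenever this pattern holds, the same runs occur.

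Let $\Phi_z$ be the family of all these patterns. It has width at most $D(t+M)$, and it depends only on $\omega$ and the fixed keys. Moreover, $\Phi_z(Y)=1$ iff $h(Y)$ confirms a term of $\varphi_z$. Let $C$ be given by Lemma \ref{switch} for $\nu=N+\ell+1$. A \emph{$b$-certificate for $z$} is a term of size at most $C$, on tracks involved in $\Phi_z$, all of whose extensions $Y'$ have $\Phi_z(Y')=b$.

A $(j+1)$-fact $z'$ asserts that a nondeterministic computation accepts, and the queries of this computation are $j$-facts shorter than $z'$. For every accepting path with claimed answers, and every choice of a certificate for each claimed answer, put the union of the certificates into $\varphi'_{z'}$ if it is consistent. This DNF has width at most $\ell C$. A procedure uses no later slice, so $\Pi'$ and $\varphi'$ obey the dependence conditions for a frame.

Let $Y$ be adapted. With probability at least $1-2^{-N}$, the event \eqref{event} holds and $Y$ extends a certificate for every $j$-fact. Suppose then that $Y$ is admissible below $r$. In the slices before $r$ we have $\partial X[h(Y)]=Y$. If $j\in S$, it follows that $h(Y)$ is correct below $r$. By Lemma \ref{works}, in these slices layers $0,\dots,j$ of $\Pi'Y$ are regular and layer $j+1$ is $Y$. By the same lemma, a $j$-fact $z$ below slice $r$ is true for $\Pi'Y$ iff $\Phi_z(Y)=1$. So $Y$ extends certificates for exactly the correct answers. Hence, for $z'$ below slice $r$, it satisfies $\varphi'_{z'}$ iff $z'$ is true.
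\end{proof}

\subsection{Diagonalization}

Take a $k$-frame with $N=4n+1$. In this subsection ``faithful'' means faithful below $R+1$. A cell is \emph{marked} by the first $n$ bits of its key, and $\reg(e,x,b,u)$ by the first $n$ bits of $u$. Words of length $n$ are padded with zeros when used in these places.

For a $k$-configuration $X$, a position $p\in\{1,2,3\}$ and $u\in\{0,1\}^n$, obtain $X'=\Fix(X,p,u)$ by changing $X$ slice by slice. Let $\tau$ be the part of $\Pi X'$ before the current slice. Give each $\cell(q,p,u)$ the label $\Can_{k+1}(\tau)(q)$. At each active answer address, keep the value if it is a solution relative to $\tau$; otherwise write the least solution, if there is one. If $X$ is adapted, so is $X'$.

\begin{lemma}\label{repair}
Let $X$ be normal, with all cells at positions $\ge p$ blank. Suppose that $X'=\Fix(X,p,u)$ satisfies {\rm(F)}.
\begin{enumerate}
\item If $X$ meets the $\AtMost$ and $\AtLeast$ requirements of level $k$, then $X'$ is faithful, its active answer addresses hold solutions, and $\Pi X'$ is valid.
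\item If $k\notin S$ or $k-1\notin S$, then $X'$ is faithful. If, in addition, the facts of all trusted flags in layers $0,\dots,k$ of the new slices are false, then $\Pi X'$ meets all requirements except the $\AtMost$ and $\AtLeast$ requirements of level $k$ violated by $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configuration $X'$ is normal and $\partial X'$ is canonical. For (1), suppose that the slices of $\Pi X'$ before $r$ are valid. By (V), the active answer addresses of $X'$ up to slice $r$ hold solutions. So $X'$ is admissible, and hence faithful, below $r+1$. By (V) again, slice $r$ meets all requirements. For (2), admissibility amounts to normality, so $X'$ is faithful. The lower layers are then regular, and the assumption on flags gives $\Honest(j)$ for $j\le k$.
\end{proof}

A set $\Gamma$ of addresses is \emph{closed for $X$} if, for every active answer address $\alpha\in\Gamma$, it contains the addresses of a term of $\varphi_z$ satisfied by $X$, where $z$ says that $X(\alpha)$ is a solution. These addresses lie in earlier slices. So, given one or two faithful configurations whose active answer addresses hold solutions, every set of polynomial size extends to a set of polynomial size that is closed for them.

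\begin{lemma}\label{local}
Let $\Gamma$ be closed for $X$ and contain no address marked $u$. Let $\tilde X$ differ from $X$ only at addresses marked $u$. If $X'=\Fix(\tilde X,p,u)$ is faithful, then $X'$ agrees with $X$ on $\Gamma$.
\end{lemma}

\begin{proof}
Within $\Gamma$, only active answer addresses could change. By induction on the slice, the term supporting the old value is satisfied by $X'$. So that value is a solution relative to $\Pi X'$, and it is kept.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diag}]
In case 3 put $e=0$. Choose $x$ so that the regions $(e,x,0)$ and $(e,x,1)$ lie in layer $k$ of slice $1$. The statements ``$f(x)\in A_b$'' in case 1, ``$f(x)\notin A_b$'' in case 2 and ``$f$ accepts $x$'' in case 3 are $k$-facts of length polynomial in $|x|$. So $R$ can be chosen, independently of $a$, to put them below slice $R+1$.

Let $X^-$ have standard values everywhere, except that these two regions are empty. Put $X=\Fix(X^-,1,0^n)$. Obtain $X^{b,u}$ by making $\reg(e,x,b,u)$ nonblank in $X$ and applying $\Fix(\cdot,2,u)$. Let $J^{u,v}$ agree with $X^{0,u}$ wherever $X^{0,u}$ differs from $X$, and with $X^{1,v}$ elsewhere. The configurations $X$, $X^{b,u}$ and $\Fix(J^{u,v},3,w)$ are adapted, and there are at most $2^{4n}$ of them. Fix $\omega$ for which all of them satisfy (F).

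By Lemma \ref{repair}(1), each $X^{b,u}$ is faithful and holds solutions, and $\Pi X^{b,u}$ is valid. The same is true of $X$ in cases 1 and 3. In case 2 we have $k\notin S$, so $X$ has no active answer addresses and is faithful by Lemma \ref{repair}(2). Closing a term satisfied by $X$ and applying Lemma \ref{local}, we get:
\begin{equation}\label{persist}
\text{every $k$-fact true for $\Pi X$ is true for both $\Pi X^{0,u}$ and $\Pi X^{1,u}$, for some $u$.}
\end{equation}

\emph{Case 3.} Relative to $\Pi X$ we have $x\in\overline W^0_0$. If $f$ rejects $x$ there, take $\Pi X$. Otherwise, by \eqref{persist}, $f$ accepts $x$ relative to some $\Pi X^{0,u}$, where $x\notin\overline W^0_0$.

\emph{Case 2.} The facts of the trusted flags in layers $0,\dots,k$ are false for every valid extension. By \eqref{persist} they are false for $\Pi X$. So $\Pi X$ meets all requirements except $\AtLeast(e)$, and in particular it meets $\Lambda_e$. By \eqref{promise}, there is $b$ such that $f(x)\notin A_b$ relative to $\Pi X$. By \eqref{persist}, the same holds relative to some $\Pi X^{1-b,u}$, where $x\in\overline W^e_b$.

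\emph{Case 1.} Here $k\notin T$, and so $k-1\notin S$. Relative to $\Pi X^{b,u}$ we have $x\in W^e_b$. We are done unless $f(x)\in A_b$ relative to $\Pi X^{b,u}$ for all $b,u$, so assume this.

There are polynomially many trusted flags in layers $0,\dots,k-1$ of the new slices, and none in layer $k$. The falsity of the fact belonging to such a flag is a $k$-fact, true for $\Pi X^{b,u}$. Choose terms satisfied by $X^{b,u}$ for all these $k$-facts and for ``$f(x)\in A_b$''. Let $\Gamma^{b,u}$ be a set of polynomial size that contains their addresses and is closed for both $X$ and $X^{b,u}$.

A random choice gives $u,v$ such that $\Gamma^{0,u}$ has no address marked $v$ and $\Gamma^{1,v}$ has none marked $u$. By Lemma \ref{local}, $X^{1,v}=X$ on $\Gamma^{0,u}$ and $X^{0,u}=X$ on $\Gamma^{1,v}$. Hence $J^{u,v}$ agrees with $X^{0,u}$ on $\Gamma^{0,u}$ and with $X^{1,v}$ on $\Gamma^{1,v}$. In particular, the union $\Gamma$ of these sets is closed for $J^{u,v}$.

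Choose $w$ marking no address of $\Gamma$, and put $X'=\Fix(J^{u,v},3,w)$. It is faithful by Lemma \ref{repair}(2), so it agrees with $J^{u,v}$ on $\Gamma$ by Lemma \ref{local}. All the chosen $k$-facts are therefore true for $\Pi X'$. By Lemma \ref{repair}(2), $\Pi X'$ meets all requirements except $\AtMost(e)$. But $f(x)\in A_0\cap A_1$ relative to it, contradicting \eqref{promise}.
\end{proof}

\subsection{Making $\E$ equal to $\NE$}\label{sec:tally}

Assume $0\in T$. As in the construction of $\mathcal V$ in \cite{kh22}, we protect accepting paths for a sparse family of computations. Choose $0$-facts $\theta_m$, computable from $1^m$ in polynomial time and with $|\theta_m|\ge m$, such that every tally set in $\NP^O$ reduces to $\{1^m:\theta_m\text{ is true}\}$. For example, let $m$ code a machine, a unary input and a time bound by a polynomial pairing function.

Drop $\Honest(0)$ and the transducers of level $0$. Instead, impose from the start the requirement
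\begin{quote}
Tally: the flag of $\theta_m$ is raised iff $\theta_m$ is true.
\end{quote}
The canonical slices $\Can_0$ set these flags accordingly. Tally puts all tally $\NP^O$ sets into $\PP^O$. This gives $\E^O=\NE^O$ by padding, and hence a p-optimal proof system at level $0$ by \eqref{known}. We preserve Lemma \ref{diag} by changing the $0$-frame.

A \emph{seed} is a partial $0$-configuration $\beta$ with two properties. First, it assigns all flags of the facts $\theta_m$ in the new slices; there are at most $\ell$ of them. Second, whenever it raises such a flag or assigns an active answer address, it contains all entries of new slices queried on some accepting path for $\theta_m$, respectively for the fact that the assigned value is a solution.

Suppose that the nonblank cells of $\beta$ have positions at most $dH_q$. Choose $d'$ with $d\le d'\le d+|\beta|$ such that $\beta$ assigns no cell with $d'H_q<p\le(d'+1)H_q$. For a $0$-configuration $X$, define $\iota X$ as follows. Move each cell with position $p\le H_q$ to position $p+d'H_q$, make all other cells blank, and overwrite the result with $\beta$. All raised flags and assigned answers of the seed are correct relative to $\sigma$ followed by $\iota X$.

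Call $\beta$ \emph{stable} if the following holds for all $X$ and $r$: if the active answer addresses of $\iota X$ before slice $r$ hold solutions, then $\iota X$ meets Tally in slice $r$.

There is a stable seed of polynomial size. Start with the seed that only makes the flags blank, and with $d=0$. If stability fails for $X$ and $r$, then some true $\theta_m$ has a blank flag in slice $r$. Form a new seed as follows.
\begin{itemize}
\item Keep the part of $\beta$ before slice $r$ and its flags in slice $r$.
\item Raise the flag of $\theta_m$, and make the flags of later slices blank.
\item Add the entries of $\iota X$ queried on an accepting path for $\theta_m$ and, recursively, on paths verifying the active answers among the added entries.
\end{itemize}
Replace $d$ by $d'+1$. Each step adds polynomially many entries. It also increases lexicographically the vector counting the raised Tally flags of each slice. So there are at most $(\ell+1)^R$ steps. The numbers $|\beta|$ and $d'$ stay polynomial, and therefore the shifted positions exist.

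Take a stable seed, and let the $0$-frame map $X$ to $\sigma$ followed by $\iota X$. Each entry of $\iota X$ is a constant or a copy of an entry of $X$ in the same slice, so accepting paths give the DNFs $\varphi_z$ as before. In the definition of faithfulness, read ``layer $0$'' as the configuration before $\iota$ is applied. Facts, solutions and validity still refer to the actual oracle. The preceding proofs then apply for the following reasons.
\begin{itemize}
\item Every layer $0$ table that we decode has a nonblank cell for each $q$ and none of positive excess. For such a table $\partial\iota X=\partial X$, so the higher layers are unchanged.
\item If the active answer addresses of $X$ up to slice $r$ hold solutions, so do those of $\iota X$. By stability, Tally then holds in these slices. Also, $\beta$ is too small to empty a full region. Thus regularity of layer $0$ up to slice $r$ still gives the requirements of level $0$, which is how (V) was used in Lemmas \ref{guess} and \ref{repair}.
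\item If $k=0$, only cases 2 and 3 of Lemma \ref{diag} occur. There we choose $x$ so that $\beta$ assigns no address in the regions $(e,x,0)$ and $(e,x,1)$. These two regions are then the same in $X$ and $\iota X$.
\end{itemize}
This completes the proof of Theorem \ref{main}.\qed

\subsection{Consequences}

The choices $S=\varnothing$, $T=\N$ and $S=\N$, $T=\N\setminus\{0\}$ strengthen the two oracles of \cite{kh22}. The second choice also answers the question from \cite{bfkrv10}.

\begin{corollary}
Each of the following holds relative to an oracle for which the polynomial hierarchy is infinite.
\begin{enumerate}
\item $\E=\NE$, and at every level $\taut$ has a p-optimal proof system while no disjoint $\coNP$ pair is complete.
\item No disjoint $\NP$ pair is complete, and $\tfnp^{\Sigma^p_k}=\FP^{\Sigma^p_k}$ for every $k\ge0$.
\end{enumerate}
\end{corollary}

By Theorem \ref{rel}, the absence of complete pairs in item 2 cannot be extended to any higher level.

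\begin{corollary}\label{class}
Let $Q\in\{\dnp_c,\conN,\con\}$ and $Q'\in\{\tfnp_c,\sat_c\}$, or let $Q=\dnp_c$ and $Q'=\dconp_c$. For $I,J\subseteq\N$ the following are equivalent.
\begin{enumerate}
\item Relative to some oracle, $Q$ holds exactly at the levels in $I$ and $Q'$ holds exactly at the levels in $J$.
\item The same is true relative to an oracle for which the polynomial hierarchy is infinite.
\item For every $k$, if $k+1\in I$, then $k\in J$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{rel} and \eqref{known} give (1)$\Rightarrow$(3). Theorem \ref{main} with $S=\N\setminus J$ and $T=\N\setminus I$, together with \eqref{known}, gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial.
\end{proof}

For the two remaining pairs, with $Q\in\{\conN,\con\}$ and $Q'=\dconp_c$, Theorem \ref{main} still gives (3)$\Rightarrow$(2). We do not decide whether (3) is necessary for them.

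\end{document}
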